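\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Ot}{\widetilde O}
\newcommand{\MM}{\mathrm{MM}}
\newcommand{\T}{{\mathsf T}}

\begin{document}

\title{Packet Filter Conflicts and Matrix Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of prioritized packet filters has a conflict if the highest priority
filters matching some packet disagree about its treatment. Eppstein and
Muthukrishnan showed how to test $n$ two-dimensional filters for a conflict in
time $O(n^{3/2})$. We give a deterministic algorithm that takes time
$O(n^{1.4998})$ and linear space. Within the same bounds we compute the volume of
a union of $n$ three-dimensional boxes standing on a common plane. For filters on
$d$ fields, we detect conflicts in time $\Ot(n^{11/6})$ when $d=3$ and
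$\Ot(n^{d/2})$ when $d\ge4$.
\end{abstract}

\section{Introduction}

Routers and firewalls decide what to do with a packet by consulting a database of
filters. Each filter names ranges of header values and an action, and priorities
arbitrate among filters that overlap. A database that has been edited by many
hands may fail to determine an action, because two filters that disagree tie for
the highest priority on some packet. Such a tie cannot be recognized from the two
filters alone: their overlap may be hidden by the union of many filters of higher
priority.

Eppstein and Muthukrishnan~\cite{EM} treated this as a problem about rectangles
and solved it in $O(n^{3/2})$ time. In this paper we show that the exponent $3/2$
is not optimal, and we also give faster algorithms for filters on more than two
fields. We define the problems in Section~\ref{sec:problems}, state the results
in Section~\ref{sec:results}, and outline the methods in Section~\ref{sec:tech}.
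The proofs occupy Sections~\ref{sec:stencil} to~\ref{sec:lower}.

\subsection{Filter Auditing Problems}\label{sec:problems}

A \emph{packet} is a point of $\{0,\dots,U-1\}^d$. A \emph{filter} consists of a
product of $d$ ranges, a priority, and an action. We write the range $[l,r]$ as
the real interval $[l,r+1)$, so that filters are half-open boxes and volumes count
packets. The \emph{top filters} of a packet are the filters of maximum priority
among those containing it.

\begin{description}
\item[Conflict Detection Problem.] Given $n$ filters, decide whether some packet
has two top filters with different actions.
\item[Envelope Volume Problem.] Given $n$ boxes with nonnegative integer heights,
compute the integral of their \emph{envelope}: the function whose value at a
point is the largest height of a box containing it, or zero if there is none.
\end{description}

The theorem of~\cite{EM} concerns the case in which $d=2$ and all actions are
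distinct, so that every tie is a conflict. After sorting, we may assume that
priorities and actions belong to $\{1,\dots,n\}$. We use a word RAM with words of
$\Omega(\log(nU))$ bits, and assume that a height fits in $O(1)$ words. The
dimension $d$ is a constant, and $\Ot$ hides factors polylogarithmic in $n$. All
our algorithms are deterministic.

\subsection{Our Results}\label{sec:results}

\begin{itemize}
\item \emph{Two fields.} We solve both problems for $d=2$ in $O(n^{1.4998})$ time
and $O(n)$ space (Theorem~\ref{thm:main}). We can also produce a conflicting
packet and, when there are two actions, count the conflicting packets.
\item \emph{More fields.} We detect conflicts in time $\Ot(n^{11/6})$ for $d=3$
and $\Ot(n^{d/2})$ for every $d\ge4$, without matrix multiplication
(Theorem~\ref{thm:high}).
\item \emph{Limits.} Conflict detection is at least as hard as triangle detection
in sparse graphs when $d=2$, and as $d$-dimensional box coverage in general
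(Theorem~\ref{thm:lower}). For $d\ge4$ our exponent therefore cannot be lowered
without lowering that of box coverage. For $d=2$ and $d=3$ a gap remains.
\end{itemize}

Filter conflicts were studied by Hari, Suri, and Parulkar~\cite{HSP}, and the
first subquadratic algorithm for the prioritized problem is that of~\cite{EM}. We
know of no later improvement to its exponent. The other subject of~\cite{EM},
packet classification, has since received both a lower bound~\cite{Pat} and an
optimal linear-space solution~\cite{CNRT}, and we do not consider it here.

The closest geometric problem is Klee's measure problem, which asks for the volume
of a union of boxes. For $d\ge3$, Overmars and Yap~\cite{OY} solved it in time
$O(n^{d/2}\log n)$ and Chan~\cite{Chan13} in time $O(n^{d/2})$. An envelope volume
is an instance in dimension $d+1$ whose boxes stand on a common hyperplane. Thus
these algorithms, together with Lemma~\ref{lem:volume}, detect conflicts in time
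$\Ot(n^{(d+1)/2})$. We improve this exponent for every $d\ge2$. Y{\i}ld{\i}z and
Suri~\cite{YS} obtained a smaller exponent for boxes grounded on two hyperplanes,
but our boxes are grounded on only one.

K\"unnemann~\cite{Kun} proved that $3/2$ is the right exponent for arbitrary boxes
in three dimensions, assuming the hyperclique hypothesis. That hypothesis has just
been refuted~\cite{ALPPW,CIMY,Fis}. His reduction goes from hypercliques to boxes,
so the refutations do not by themselves yield an algorithm for boxes. They do
supply one of our tools.

\subsection{Our Techniques and Other Applications}\label{sec:tech}

The algorithms of~\cite{EM,OY} divide the plane into cells with no rectangle
corners. We stop earlier, when each cell still has about $q^2$ corners. The
rectangles with corners in a cell define a zero-one matrix, and the stripes that
cross the cell define many pairs of sparse vectors on which we must evaluate the
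bilinear form of this matrix. In the critical case each vector has $q$ nonzeros
among $q^2$ coordinates. Trying all pairs of nonzeros then costs $q^2$, and so does
merely writing the vectors in dense form. Hence a direct use of fast matrix
multiplication gains nothing.

Our main observation is that matrices defined by few rectangles are not
\emph{rigid} in the sense of Valiant~\cite{Val}: changing a polynomially small
fraction of each row lowers the rank by a polynomial factor. We factor the matrix
of a cell into two block diagonal matrices and apply this observation to every
diagonal block. Each sparse vector can then be converted quickly into a
\emph{shorter} dense vector and a sparse correction. The dense vectors are handled
together by matrix multiplication, and the corrections one at a time.

The algebraic step, Lemma~\ref{lem:swap}, is a variant of the swap identity and the
division into low and high degrees used for hypercliques by Fischer~\cite{Fis}, by
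Alman, Li, Pant, Pratt, and Williams~\cite{ALPPW}, and by Chan, Itakura, Ma, and
Yu~\cite{CIMY}. We prove it by interpolation on the middle Hamming weights, as in
the work of Alman and Williams on rigidity~\cite{AW}. That a sparse matrix problem
may cost less than the size of its dense version is the lesson of Alman and
Vassilevska Williams~\cite{AV}, although we do not use their algorithm. Our
contribution is the passage from these ideas to rectangles and to products of two
sparse inputs. In higher dimensions we instead follow Chan's
recursion~\cite{Chan13}, carrying along the candidate conflicts and showing that
few of them remain distinct in any cell.

The planar result has uses beyond conflicts. It counts the packets accepted by a
two-field firewall, measures the visible area of one color in a stack of colored
windows, and solves Klee's problem for three-dimensional boxes that stand on a
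common plane.

\section{Fast Queries on Rectangle Matrices}\label{sec:stencil}

In this section we evaluate a sum $\sum_z a_z^\T Eb_z$, in which $E$ is a matrix
defined by rectangles and the vectors $a_z,b_z$ are sparse.

\subsection{Stencils}

A \emph{stencil of order $m$} is a zero-one matrix with at most $m$ rows and at
most $m$ columns, whose zeros are given as a union of at most $m$
\emph{rectangles}. A rectangle is the product of an interval of rows and an
interval of columns. We draw entries as unit squares, so that the boundaries of a
rectangle run between rows and between columns. The transpose of a stencil is a
stencil.

\begin{lemma}[Bentley~\cite{Ben}]\label{lem:sweep}
Given a stencil $E$ of order $m$ and a vector $a$, we can compute $a^\T E$ in time
$O(m\log m)$.
\end{lemma}

\begin{proof}
Sweep the columns, keeping the row intervals of the rectangles that meet the
current column in a segment tree. Give a node the value zero if an interval is
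stored there. Otherwise its value is the sum of the values of its children, or
$a_x$ at the leaf for row $x$. The root holds the current entry of $a^\T E$, and
each insertion or deletion takes time $O(\log m)$.
\end{proof}

Suppose that $s$ marks lie on a line, with repetitions allowed. Cutting the line at
every $t$th mark gives at most $s/t+1$ intervals, each with fewer than $t$ marks in
its interior. In a stencil of order $m$, mark the boundaries between consecutive
rows and both row boundaries of every rectangle. There are fewer than $3m$ marks.
For $R\le m$, taking $t=\lceil3m/R\rceil$ divides the rows into $R$ groups $X_i$,
some possibly empty. Each group has $O(m/R)$ rows and has $O(m/R)$ rectangle
boundaries in its interior. We divide the columns into groups $Y_j$ in the same
way, and call the result an \emph{$R$-grid}.

If a product of intervals $X\times Y$ has no rectangle corner in its interior, then
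each rectangle meeting it spans all of $X$ or all of $Y$. Consequently, for
$(x,y)\in X\times Y$,
\begin{equation}\label{eq:stripe}
E(x,y)=1\iff\text{no rectangle contains $\{x\}\times Y$ and none contains
$X\times\{y\}$.}
\end{equation}

\begin{lemma}\label{lem:factor}
A stencil $E$ of order $O(q^2)$ can be written in time $O(q^6)$ as
$E=\Phi\Psi^\T$. Each of $\Phi$ and $\Psi$ becomes block diagonal after its own
permutation of the columns, and has $O(q)$ diagonal blocks, each a stencil of order
$O(q)$.
\end{lemma}

\begin{proof}
Form a $q$-grid. Split each cell $X_i\times Y_j$ at the column coordinate of every
corner in its interior. This produces \emph{pieces} $\pi=X_i\times J_\pi$, with
$J_\pi\subseteq Y_j$, that have no corners in their interiors. A row group or
column group has $O(q)$ corners in its interior and therefore contains $O(q)$
pieces. For a piece $\pi=X_i\times J_\pi$, define zero-one entries by
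\begin{align*}
\Phi(x,\pi)=1&\iff x\in X_i\text{ and no rectangle contains }\{x\}\times J_\pi,\\
\Psi(y,\pi)=1&\iff y\in J_\pi\text{ and no rectangle contains }X_i\times\{y\}.
\end{align*}
Each entry of $E$ lies in exactly one piece, so (\ref{eq:stripe}) gives
$E=\Phi\Psi^\T$.

The $i$th block of $\Phi$ has rows $X_i$, and its columns are the pieces of that row
group, in the order of the intervals $J_\pi$. Each rectangle of $E$ produces a
rectangle of zeros in this block. Only $O(q)$ rectangles meet $X_i$ without
spanning it. Those that span it produce whole columns of zeros, which we describe
by one rectangle per column. Thus the block is a stencil of order $O(q)$.

The $j$th block of $\Psi$ has rows $Y_j$, and its columns are the pieces of that
column group, ordered by $i$. The same argument applies, with two further
rectangles per column to express the condition $y\in J_\pi$. Testing every entry
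against every rectangle takes time $O(q^6)$.
\end{proof}

\subsection{Low Rank and Sparse Corrections}

Let $R=2^k$. The \emph{transposition matrix} $P$ is the $R^2\times R^2$ permutation
matrix, indexed by pairs of $k$-bit strings, that exchanges $(i,j)$ with $(j,i)$.
Call two $k$-bit strings \emph{near} if their Hamming distance is at most $0.35k$.
By Hoeffding's inequality, the number of strings near a given one is at most
\begin{equation}\label{eq:ball}
R\exp(-2\cdot0.15^2k)\le R^{0.936}.
\end{equation}

\begin{lemma}\label{lem:swap}
We can write $P=L_1L_2+W$, where $L_1$ has at most $2R^{1.8233}$ columns and
$W((i,j),(i',j'))=0$ unless $i$ is near $i'$. The matrices $L_1$ and $RL_2$ have
integer entries of magnitude $R^{O(1)}$, and can be found in time $O(R^6)$.
\end{lemma}

\begin{proof}
Use the coordinates $(i,e)$, where $e=i\oplus j$. Then $P$ is block diagonal, and
its block for $e$ is the $R\times R$ matrix $P_e$ of the map $i\mapsto i\oplus e$.
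Let $F_l$ be the matrix that flips bit $l$ of $i$, and put
\[
N_e=\sum_{l:\,e_l=1}(I-F_l)/2.
\]
The vectors $\chi_\xi(i)=(-1)^{\xi\cdot i}$, for $\xi\in\{0,1\}^k$, form an
orthogonal basis. Writing $t(e,\xi)=\sum_l e_l\xi_l$, we have
\[
N_e\chi_\xi=t(e,\xi)\chi_\xi,\qquad P_e\chi_\xi=(-1)^{t(e,\xi)}\chi_\xi.
\]

Let $\Delta=0.35k$, and let $|e|$ be the Hamming weight of $e$. At most
$\lfloor\Delta\rfloor+1$ integers $t$ satisfy $\bigl|2t-|e|\bigr|\le\Delta$. Let
$f_e$ be the polynomial of least degree that equals $(-1)^t$ on these integers, and
define the block of $W$ for $e$ to be $f_e(N_e)$. The matrix $N_e$ connects only
strings at distance at most one, and $\deg f_e\le\Delta$. Hence $W$ has the
required support.

Call $(e,\xi)$ \emph{exceptional} if $\bigl|2t(e,\xi)-|e|\bigr|>\Delta$. Then
\[
P_e-f_e(N_e)=\frac1R\sum_{\xi:\,(e,\xi)\text{ exceptional}}
\Bigl((-1)^{t(e,\xi)}-f_e(t(e,\xi))\Bigr)\chi_\xi\chi_\xi^\T.
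\]
This gives $L_1$ and $L_2$ explicitly, with one column of $L_1$ for each exceptional
pair. For uniformly random $e$ and $\xi$, the terms of
$2t(e,\xi)-|e|=\sum_l e_l(2\xi_l-1)$ are independent, and each is distributed as the
average of two independent random signs. The fraction of exceptional pairs is thus
the probability that a sum of $2k$ random signs exceeds $2\Delta$ in absolute
value. By Hoeffding's inequality this is at most
\[
2\exp(-\Delta^2/k)=2\exp(-0.1225k)\le2R^{-0.1767}.
\]
Finally, if $t_0$ is the first interpolation point, Newton's formula gives
$f_e(t)=\sum_{c\le\deg f_e}(-1)^{t_0}(-2)^c\binom{t-t_0}{c}$. For $t=0,\dots,k$
this is an integer of magnitude $2^{O(k)}$.
\end{proof}

\begin{lemma}\label{lem:rigid}
A stencil $E$ of order $m$ can be written in time $O(m^4)$ as $E=AB+S$, where $A$
has $O(m^{0.942})$ columns and each row of $S$ has $O(m^{0.967})$ nonzeros. For an
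integer $R\le m$ depending only on $m$, the matrices $A$, $RB$, and $RS$ have
integer entries of magnitude $m^{O(1)}$.
\end{lemma}

\begin{proof}
Let $R=2^k$ be the largest power of two with $R^{1.936}\le m$. Form an $R$-grid and
number its groups by $k$-bit strings. Let $C(x,(i,j))$ be one if $x\in X_i$ and no
rectangle contains $\{x\}\times Y_j$. Let $D(y,(j,i))$ be one if $y\in Y_j$ and no
rectangle contains $X_i\times\{y\}$. All other entries of $C$ and $D$ are zero. For
$x\in X_i$ and $y\in Y_j$,
\[
(CPD^\T)(x,y)=C(x,(i,j))\,D(y,(j,i)).
\]
By (\ref{eq:stripe}), this equals $E(x,y)$ unless $X_i\times Y_j$ has a corner in its
interior. Each row group has $O(m/R)$ such cells, each of $O(m/R)$ columns. So each
row of $E-CPD^\T$ has $O(m^2/R^2)=O(mR^{-0.064})$ nonzeros.

Using Lemma~\ref{lem:swap}, set
\[
A=CL_1,\qquad B=L_2D^\T,\qquad S=(E-CPD^\T)+CWD^\T.
\]
Row $x\in X_i$ of $C$ is supported on pairs with first component $i$, and row
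$y\in Y_j$ of $D$ on pairs with first component $j$. Therefore $(CWD^\T)(x,y)=0$
unless $i$ is near $j$. By (\ref{eq:ball}), each row of $CWD^\T$ also has
$O(mR^{-0.064})$ nonzeros. The bounds follow from $1.8233/1.936<0.942$ and
$0.064/1.936>0.033$. All matrices involved have dimensions $O(m^{1.04})$, so
ordinary multiplication constructs them within the stated time.
\end{proof}

\subsection{Batched Queries}

Let $\MM(r,N)\ge rN+r^2$ denote the time to multiply an $r\times N$ matrix by an
$N\times r$ matrix, when the entries are integers of $O(1)$ words.

\begin{theorem}\label{thm:batch}
Let $E$ be a stencil of order $O(q^2)$. After preprocessing in time $O(q^6)$, we can
compute $\sum_z a_z^\T Eb_z$ for any $N$ pairs of integer vectors, given as lists
with $\nu$ nonzeros in all, in time
\[
O\bigl(\nu q^{0.9835}\log q+\MM(r,N)\bigr),\qquad\text{where }r=O(q^{1.942}).
\]
\end{theorem}

\begin{proof}
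Write $E=\Phi\Psi^\T$ by Lemma~\ref{lem:factor}, and apply Lemma~\ref{lem:rigid} to
every diagonal block, using a common order $O(q)$. We obtain
\[
\Phi=AB+S,\qquad\Psi=A'B'+S'.
\]
The matrices $A$ and $A'$ have at most $r=O(q^{1.942})$ columns. Since they are
block diagonal, they have only $O(q^{0.942})$ nonzeros per row. The matrices $S$ and
$S'$ have $O(q^{0.967})$ nonzeros per row. We store these rows as lists, and we
tabulate $E$, $\Phi$, $\Psi$, and $K=BB'^\T$. This takes time $O(q^6)$.

For one pair $(a,b)$, consider the row vectors
\[
u=a^\T\Phi,\quad\lambda=a^\T A,\quad\sigma=a^\T S,\qquad
u'=b^\T\Psi,\quad\lambda'=b^\T A',\quad\sigma'=b^\T S'.
\]
Since $u-\sigma=\lambda B$ and $u'-\sigma'=\lambda'B'$,
\begin{equation}\label{eq:split}
a^\T Eb=u\cdot u'
=\lambda K\lambda'^\T+\sigma\cdot u'+u\cdot\sigma'-\sigma\cdot\sigma'.
\end{equation}
Over all pairs, we can compute the nonzeros of $\lambda,\lambda',\sigma,\sigma'$ and
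the products $\sigma\cdot\sigma'$ in time $O(\nu q^{0.967})$.

The two middle terms of (\ref{eq:split}) require a total of $O(\nu q^{0.967})$
entries of the vectors $u$ and $u'$, which we find without forming these vectors in
full. Put $\mu=q^{0.0165}$. If $a$ has more than $\mu$ nonzeros in the rows of a
diagonal block of $\Phi$, compute all entries of $u$ belonging to that block by
Lemma~\ref{lem:sweep}. This happens at most $\nu/\mu$ times, at a cost of
$O(q\log q)$ each. Any other entry of $u$ is a sum of at most $\mu$ terms, and we
evaluate it from the table of $\Phi$ when it is needed. We treat $u'$ in the same
way. The total time is
\[
O\bigl((\nu/\mu)q\log q+\nu q^{0.967}\mu\bigr)=O(\nu q^{0.9835}\log q).
\]

The sum over $z$ of the first term of (\ref{eq:split}) is the entrywise inner product
of $K$ with $\sum_z\lambda_z^\T\lambda'_z$. The latter matrix is the product of an
$r\times N$ and an $N\times r$ integer matrix. All denominators in the computation
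divide $R^2$, where $R$ comes from Lemma~\ref{lem:rigid}, so the arithmetic is exact
on numbers of $O(1)$ words.
\end{proof}

Let $\omega(\alpha,\beta,\gamma)$ be the exponent of multiplying an
$n^\alpha\times n^\beta$ matrix by an $n^\beta\times n^\gamma$ matrix; it is symmetric
in its arguments. Extending the bound $\omega\le9/4$ of~\cite{OAI},
Uzna\'nski~\cite{Uzn} proved that in characteristic zero
\[
\omega(\alpha,\beta,\gamma)\le\frac{\alpha+\beta+\gamma}2+
\frac14\Bigl(\frac{\alpha\beta}\gamma+\frac{\alpha\gamma}\beta+\frac{\beta\gamma}\alpha\Bigr)
\quad\text{for }\alpha\ge\beta\ge\gamma>\frac{\alpha\beta}{\alpha+\beta};
\]
we use the statement as given in~\cite[Section 2.2]{CIMY}. We need only the case
\begin{equation}\label{eq:mm}
\omega(\beta,\alpha,\beta)\le\alpha+\beta+\frac{\beta^2}{4\alpha}
\qquad(\alpha\ge\beta>0).
\end{equation}
The exponent is unchanged by field extension~\cite{Sch}, so any larger exponent is
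attained by recursion on a fixed bilinear scheme over the rationals. After clearing
denominators, this recursion lengthens integers by only $O(\log n)$ bits. The bound
therefore applies on the word RAM.

\section{Conflict Detection in the Plane}\label{sec:plane}

We reduce conflict detection to envelope volumes, and envelope volumes to the
queries of the previous section.

\subsection{Conflicts and Volumes}

The first step perturbs the priorities, much as~\cite{EM} detects ties in one
dimension by breaking them in two ways. It works in any dimension.

\begin{lemma}\label{lem:volume}
Given two sets $\mathcal A,\mathcal B$ of filters from a database, four envelope
volumes suffice to count the packets that have a top filter in $\mathcal A$ and a top
filter in $\mathcal B$. We can detect a conflict with $O(\log n)$ envelope volumes,
and find a conflicting packet with $O(\log^2n)$.
\end{lemma}

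\begin{proof}
Give each filter of priority $p$ the height $2p$. Adding one to the heights in
$\mathcal A$ raises the envelope by one at the packets with a top filter in
$\mathcal A$, and leaves it unchanged elsewhere. The number $c(\mathcal A)$ of such
packets is thus a difference of two volumes, and the count we want is
$c(\mathcal A)+c(\mathcal B)-c(\mathcal A\cup\mathcal B)$.

Different actions differ in some bit. For each of the $O(\log n)$ bit positions, let
$\mathcal A$ and $\mathcal B$ be the filters whose actions have a zero and a one
there. There is a conflict exactly when one of the resulting counts is positive. To
locate it, perform a binary search over the filter coordinates on each axis in turn,
clipping the filters to the region searched.
\end{proof}

\subsection{Ordered Sums}

Consider a stencil $E$ and a sequence of \emph{items}. Each item $\xi$ has an integer
weight $w_\xi$ and names either a row or a column of $E$. The \emph{ordered sum} of
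the sequence is
\[
\sum w_\xi w_\eta E(\xi,\eta),
\]
taken over all pairs in which a row item $\xi$ precedes a column item $\eta$. We
treat pairs that are close in the order separately from the rest, as in
Matou\v{s}ek's dominance algorithm~\cite{Mat}.

\begin{lemma}\label{lem:ordered}
For any positive integers $s$ and $N$, the ordered sum of $M$ items on a stencil of
order $O(q^2)$ can be computed in time
\[
O\Bigl(q^6+Ms+Mq^{0.9835}\log q\log M+\Bigl(1+\frac M{sN}\Bigr)\MM(r,N)\Bigr)
\]
and space $O(q^6+M+\MM(r,N))$, where $r=O(q^{1.942})$.
\end{lemma}

\begin{proof}
Cut the sequence into $\lceil M/s\rceil$ chunks of at most $s$ items. Pairs within a
chunk are handled by lookup in the table of $E$, in total time $O(Ms)$. Build a
balanced binary tree on the chunks. For an internal node $z$, let $a_z$ record the
total weight, for each row, of the row items in its left subtree. Let $b_z$ do the
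same for the column items in its right subtree. Each remaining pair is separated at
exactly one node, so these pairs contribute $\sum_z a_z^\T Eb_z$.

There are at most $M/s$ internal nodes, and their vectors have $O(M\log M)$ nonzeros.
Apply Theorem~\ref{thm:batch} to batches of $N$ nodes, padding the last batch with
zero vectors. We generate the pairs one at a time, and retain only $\lambda_z$ and
$\lambda'_z$ until the batch is complete.
\end{proof}

\subsection{Cells and Phases}

We use a coarse version of the partition of Overmars and Yap~\cite{OY}.

\begin{lemma}\label{lem:cells}
For an integer $2\le q\le n^{1/6}$, the envelope volume of $n$ rectangles reduces to
$O(n)$ ordered sums on stencils of order $O(q^2)$, with $O(n^{3/2}/q)$ items in all.
They can be generated one at a time, in total time $\Ot(n^{3/2}/q)$ and space $O(n)$.
\end{lemma}

\begin{proof}
Cut a bounding box at the $x$-coordinate of every $\lceil q\sqrt n\rceil$th vertical
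edge. This gives $O(\sqrt n/q)$ vertical strips, each with $O(q\sqrt n)$ vertical
edges and corners in its interior. Cut each strip horizontally at every $q^2$th of
these corners. We obtain $O(n/q^2)$ cells, each with fewer than $q^2$ corners in its
interior.

Call a rectangle \emph{short} in a cell $C$ if it has a corner in the interior of
$C$. Any other rectangle meeting that interior either spans the width of the strip,
or has a vertical edge inside the strip and spans the height of $C$. The envelope
within $C$ therefore has the form
\[
F(x,y)=\max\{\theta(x,y),G(x),H(y)\},
\]
where $\theta$ is the envelope of the short rectangles, $H$ that of the rectangles
spanning the strip, and $G$ that of the rest. The step function $H$ has $O(n)$ steps
over the whole strip, and $G$ has $O(q\sqrt n)$ steps in each cell. There are
$O(n^{3/2}/q)$ steps in all, and sweeps with a priority queue find them in
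logarithmic time per step.

The sides of the short rectangles divide each side of $C$ into $O(q^2)$ intervals.
The $x$-intervals will be the rows of our stencils and the $y$-intervals their
columns. Subdivide the steps of $G$ and $H$ at the ends of these intervals. Each
resulting step $\xi$ becomes an item naming the interval that contains it. Its weight
$w_\xi$ is its length, and its \emph{level} $\ell_\xi$ is the value of $G$ or $H$ on
it.

Let $Z$ be the largest height in the input. Then
\[
\int_C F=Z\cdot\mathrm{area}(C)-\int_0^Z\mathrm{area}\{(x,y)\in C:F(x,y)\le z\}\,dz.
\]
The heights of the short rectangles divide $[0,Z)$ into at most $q^2$ intervals,
which we call \emph{phases}. During a phase $[z^-,z^+)$, the set where $\theta\le z$
is fixed. It is the set of ones in the stencil $E$ defined by the short rectangles of
height greater than $z^-$. The phase contributes
\[
\sum_{\xi,\eta}w_\xi w_\eta E(\xi,\eta)\,
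\max\bigl\{0,\;z^+-\max\{z^-,\ell_\xi,\ell_\eta\}\bigr\}
\]
to the last integral, where $\xi$ ranges over row items and $\eta$ over column items.

In this sum we may discard the items of level at least $z^+$. We may also merge the
items of level at most $z^-$ into one item of level $z^-$ for each row and each
column. The merged weights are maintained as we pass through the phases in increasing
order. Sort the surviving items by level, breaking ties arbitrarily. The last factor
of a term is now $z^+$ minus the level of its later item. Hence the terms in which the
row item comes first form an ordered sum, with column weights
$w_\eta(z^+-\ell_\eta)$. The other terms form an ordered sum for $E^\T$ in the same
way.

There are $O(n)$ phases over all cells. An original item appears unmerged in at most
one phase, and there are $O(nq^2)=O(n^{3/2}/q)$ merged items. Processing one strip,
one cell, and one phase at a time uses linear space.
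\end{proof}

\subsection{The Planar Algorithm}

\begin{theorem}\label{thm:main}
The envelope volume of $n$ rectangles can be computed in time $O(n^{1.4998})$ and
space $O(n)$. Within the same bounds we can decide whether $n$ two-dimensional filters
have a conflict, find a conflicting packet if there is one, and count the conflicting
packets when there are two actions.
\end{theorem}

\begin{proof}
Apply Lemmas~\ref{lem:cells} and~\ref{lem:ordered} with
\[
q=\lceil n^{0.015}\rceil,\qquad s=\lceil n^{0.01479}\rceil,\qquad
N=\lceil n^{0.47}\rceil.
\]
There are $O(n)$ ordered sums with $O(n^{1.485})$ items in all, and
$r=O(n^{0.02913})$. The costs are as follows.
\begin{itemize}
\item Generating the sums takes time $\Ot(n^{1.485})$, and preprocessing their
stencils takes time $O(nq^6)=O(n^{1.09})$.
\item Pairs within chunks take time $O(n^{1.485}s)=O(n^{1.49979})$.
\item The sparse computations take time $\Ot(n^{1.485}q^{0.9835})=O(n^{1.49976})$.
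\item There are $O(n+n^{1.485}/(sN))=O(n^{1.00021})$ matrix products. By
(\ref{eq:mm}), each has exponent at most
\[
0.47+0.02913+0.02913^2/1.88<0.499582.
\]
Together they take time $O(n^{1.499792})$.
\end{itemize}
The total is $O(n^{1.499792})$, which leaves room for the logarithmic factors of
Lemma~\ref{lem:volume}. A single ordered sum has $O(n)$ items, and
$q^6+\MM(r,N)=O(\sqrt n)$, so the space is linear.
\end{proof}

The recent bound (\ref{eq:mm}) affects only the numerical value of the exponent. Lotti
and Romani~\cite{LR} showed that $\omega(1,k,1)-k\to1$ as $k\to\infty$. Thus, for
$q=n^\kappa$ with a small enough constant $\kappa>0$ and $N=n^{0.47}$, we have
$\MM(r,N)=O(Nq^{1.96})$. With $s=q^{0.98}$, the same proof gives time
$\Ot(n^{3/2}q^{-0.0165})$.

\section{Conflict Detection in Higher Dimensions}\label{sec:high}

Now let $d\ge3$. Replace coordinates by their ranks, and split every filter into
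$O(\log^dn)$ filters whose sides are dyadic intervals, keeping its priority and
action. This preserves the existence of a conflict. We let $n$ denote the new number of
filters, and $F(x)$ the largest priority at the point $x$, or zero if no filter
contains it.

A \emph{probe} is a box together with a threshold $p$. It \emph{succeeds} if its box
contains a point with $F(x)\le p$. Two intersecting filters with the same priority $p$
and different actions define a \emph{pair probe}, consisting of their intersection and
the threshold $p$. There is a conflict exactly when some pair probe succeeds. The sides
of a pair probe are again dyadic.

\subsection{A Tree of Cells}

We use the following partition of Chan~\cite{Chan13}. The root is a box containing all
filters in its interior. Give each $(d-2)$-face of a filter that is orthogonal to axes
$i$ and $j$ the weight $2^{(i+j)/d}$. Among the faces that meet the interior of the
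current cell, consider those orthogonal to axis~1, and cut the cell at the weighted
median of their first coordinates. If there are none, give the cell a single child.
Then renumber the axes $1,2,\dots,d$ as $d,1,\dots,d-1$.

In each child the faces orthogonal to the cut axis retain at most half their total
weight, which the renumbering multiplies by $2^{(d-2)/d}$. The other weights are
multiplied by $2^{-2/d}$. So the total weight falls by a factor of at least $2^{2/d}$.

Call a box \emph{short} in a cell if one of its $(d-2)$-faces meets the interior of the
cell. Any other box meeting the interior is a \emph{slab}: it spans the cell along all
but at most one axis. We stop when no filter is short. Writing $g=2^{k/d}$ at depth
$k$, we have:
\begin{itemize}
\item There are at most $g^d$ cells, each with $O(n/g^2)$ short filters, and
$g=O(\sqrt n)$.
\item Any box is short in $O(g^{d-2})$ of these cells. Indeed, a face orthogonal to the
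cut axis meets the interior of at most one child.
\end{itemize}

\subsection{Rounding the Probes}

\begin{lemma}\label{lem:probes}
Given $Q\le n^2$ pair probes, we can decide whether any succeeds in time
$\Ot(n^{3/2}+n\sqrt Q)$ if $d=3$, and $\Ot(n^{d/2})$ if $d\ge4$.
\end{lemma}

\begin{proof}
The \emph{breakpoints} of a cell on an axis are the ends of its side and the
coordinates of its short filters that lie between them. Consecutive breakpoints bound
\emph{elementary intervals}. The breakpoints of a child are among those of its parent.

At each cell we store its short filters, a function $G_j$ for each axis $j$ that is
constant on elementary intervals, and a list of probes whose coordinates are
breakpoints. Success of a stored probe is measured against the maximum of the
priorities of the short filters containing $x$ and the values
$G_1(x_1),\dots,G_d(x_d)$. At the root, $G_j=0$ and we have the given instance.

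To pass to a child, first clip everything to it. Absorb each filter that has become a
slab into the appropriate $G_j$, by taking a pointwise maximum. Next, round each side
$J$ of each probe to the child's breakpoints, as follows. Let $p$ be the threshold and
$j$ the axis. The new side includes the elementary intervals contained in $J$. It also
includes an elementary interval $I$ that partly overlaps $J$ exactly when $G_j\le p$
somewhere on $I\cap J$. There are at most two such intervals, each tested by a range
minimum query, and the new side is an interval. Finally, replace $G_j$ on each
elementary interval by its minimum there. Discard empty probes, and among probes with
equal boxes keep one with the largest threshold.

To see that this preserves the answer within the child, fix a probe with sides $J_j$
and a product $I_1\times\dots\times I_d$ of elementary intervals. Each short filter
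contains this product or misses it. Before rounding, the probe succeeds there exactly
when the short filters containing it have priority at most $p$ and, for every $j$,
$G_j\le p$ somewhere on $I_j\cap J_j$. The last condition holds exactly when $I_j$
belongs to the rounded side and the minimum of $G_j$ on $I_j$ is at most $p$. Thus a
cell has a successful probe if and only if one of its children does. At a leaf the
$G_j$ are constant and the test is immediate. The work at a cell is nearly linear in
the number of its short filters and stored probes.

It remains to count the stored probes in a cell $C$ with $m$ short filters. By
induction, each comes from an original probe by clipping its coordinates to $C$ and
rounding each of them up or down to a breakpoint. In particular, that original probe
meets the interior of $C$. Define the \emph{type} of a box to be the list of both
roundings of all its clipped coordinates. Each type gives at most $4^d$ stored probes.

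On one axis, $O((m+1)\log n)$ dyadic intervals have a breakpoint in their closure. Any
other dyadic interval meeting the side of $C$ lies strictly within one elementary
interval, which determines its roundings. Hence slabs with dyadic sides have
$\Ot(m+1)$ types, and so do all the filters meeting $C$. Rounding is monotone, so the
types of two boxes determine the type of their intersection. Therefore $C$ stores
$\Ot((m+1)^2)$ probes, and the total at one depth is
$\Ot(g^d(n/g^2)^2)=\Ot(n^2g^{d-4})$.

We also have a second bound. The original probes that are short in their cells account
for $O(Qg^{d-2})$ stored probes at this depth, and those that are slabs account for
$\Ot(m+1)$ per cell. The work at one depth is consequently
\[
\Ot\bigl(ng^{d-2}+\min\{n^2g^{d-4},\,Qg^{d-2}\}\bigr).
\]
There are $O(\log n)$ depths and $g=O(\sqrt n)$. For $d\ge4$ this gives
$\Ot(n^{d/2})$. For $d=3$ we use $\min\{n^2/g,Qg\}\le n\sqrt Q$.
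\end{proof}

\begin{theorem}\label{thm:high}
We can decide whether $n$ filters in $d$ dimensions have a conflict in time
$\Ot(n^{11/6})$ if $d=3$, and $\Ot(n^{d/2})$ if $d\ge4$.
\end{theorem}

\begin{proof}
For $d\ge4$, apply Lemma~\ref{lem:probes} to all pair probes. For $d=3$, apply it to
the pair probes of the priorities held by at most $n^{2/3}$ filters. These can be
listed by examining at most $n^{5/3}$ pairs, so the time is $\Ot(n^{11/6})$.

At most $n^{1/3}$ priorities remain. For each such priority $p$ and each bit position
of the actions, let $V_0$ and $V_1$ be the unions of the filters of priority $p$ whose
actions have a zero and a one there. Let $V$ be the union of the filters of higher
priority. A conflict at priority $p$ exists exactly when, for some bit position, the
volume
\[
|(V_0\cap V_1)\setminus V|=|V_0\cup V|+|V_1\cup V|-|V_0\cup V_1\cup V|-|V|
\]
is positive. Each volume on the right takes time $O(n^{3/2})$~\cite{Chan13}, for a
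total of $\Ot(n^{11/6})$.
\end{proof}

\section{Triangles and Coverage}\label{sec:lower}

Two simple reductions limit what further progress one can expect. The first is in the
spirit of Chan's reduction from cliques to boxes~\cite{Chan10}.

\begin{theorem}\label{thm:lower}
Triangle detection in a graph with $m$ edges reduces in time $O(m\log m)$ to conflict
detection for $O(m)$ two-dimensional filters. Deciding whether $n$ boxes cover a given
box in $d$ dimensions reduces to conflict detection for $n+2$ filters in $d$
dimensions. Both reductions use only two actions.
\end{theorem}

\begin{proof}
Remove isolated vertices and number the others. Sort the $2m$ ordered pairs $(u,z)$ of
adjacent vertices lexicographically, and use them as the addresses on both axes. For
each $(u,z)$ create two filters of priority $z$: one allows all packets with that
source, and the other denies all packets with that destination. For each $u$, the
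sources with first component $u$ form a range, and the destinations whose first
component is not adjacent to $u$ form at most $\deg(u)+1$ ranges. Deny the products of
these ranges at a priority above all vertex numbers. The packet $((u,z),(v,z'))$ is now
in conflict exactly when $uv$ is an edge and $z=z'$, in which case $u,v,z$ is a
triangle. Every triangle gives such a packet.

For coverage, give the $n$ boxes priority two and a common action. Add two copies of the
box to be covered, with priority one and different actions.
\end{proof}

The best exponent we know for sparse triangle detection is
$2\omega/(\omega+1)$~\cite{AYZ}, which is $18/13\approx1.385$ at $\omega=9/4$. Also, any
exponent below $3/2$ for planar conflicts gives a truly subcubic algorithm for triangles
in dense graphs, and hence for Boolean matrix multiplication~\cite{VW}. This explains the
presence of algebra in Theorem~\ref{thm:main}. Similarly, an exponent below $d/2$ for
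coverage would find $d$-cliques polynomially faster than exhaustive search~\cite{Chan10}.
For $d\ge4$, the exponent in Theorem~\ref{thm:high} is thus optimal among combinatorial
algorithms, under the usual conjecture that such algorithms cannot do this.

\section{Concluding Remarks}

We have shown that conflicts among two-dimensional filters can be detected polynomially
faster than $n^{3/2}$, still in linear space. With four or more fields, they can be
detected within polylogarithmic factors of the best known time for box coverage.

We have not determined the optimal exponent in two or three dimensions. The planar
improvement is small and has no practical value in its present form. A better
decomposition in Lemma~\ref{lem:swap} would enlarge it, but we do not know whether planar
conflict detection reduces to sparse triangle detection, or whether the three-dimensional
problem can be solved in time $\Ot(n^{3/2})$.

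Our method also leaves open Klee's measure problem for arbitrary boxes in three
dimensions. We used the fact that, as the height increases, each step of a stripe envelope
is uncovered once and stays uncovered. This is what makes our vectors sparse, and it fails
when the boxes do not stand on a common plane.

\end{document}
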